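\documentclass{amsart}
\usepackage{amssymb}

\def\TR{\operatorname{Tr}}
\def\per{\operatorname{per}}
\newtheorem{Theorem}{Theorem}

\title[Permutation polynomials by degree]{An exponential saving in the
enumeration of permutation polynomials by degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the number of permutation polynomials over $\mathbb F_q$ of
degree less than $q-2$ is $(q-1)!+O\big((7/9)^q q^{q/2}\big)$.
\end{abstract}
\maketitle

Let $q>2$ be a power of a prime $p$. Every permutation $\sigma$ of the field
$\mathbb F_q$ is induced by its permutation polynomial
$$f_\sigma(x)=\sum_{c\in\mathbb F_q}\sigma(c)\left(1-(x-c)^{q-1}\right),$$
whose degree is at most $q-2$ (see \cite[Chapter 7]{LN} for background). We
study
$$N=\#\left\{\sigma\ |\ \deg f_\sigma<q-2\right\}.$$

Lidl and Mullen \cite{LM} asked for the number of permutation polynomials of
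each degree. Konyagin and Pappalardi \cite{KP} proved that
$$|N-(q-1)!|\leq\sqrt{2e/\pi}\,q^{q/2},$$
and they treated several vanishing coefficients in \cite{KP2}. Das \cite{D}
expressed $N$ through a permanent when $q$ is prime. Kim and Kim \cite{KK}
did so for all $q$, and their estimate replaces $\sqrt{2e/\pi}$ by $1$. The
best earlier bound for large $q$ that we know of comes from a general
inequality for permanents due to Berkowitz and Devlin
\cite[Theorem 2(i)]{BD}. Inserted in formula (\ref{per}) below, it gives
$(\beta+o(1))^qq^{q/2}$ with
$\beta=\exp(-3(1-\sqrt\pi/2)^2/100)=0.9996\ldots$

We prove the following two estimates.

\begin{Theorem}
Let $\theta=e^{\pi/4-1}=0.8068\ldots$ For every $q>2$,
$$|N-(q-1)!|\leq\theta^{q-1}q^{q/2}.$$
\end{Theorem}

\begin{Theorem}
For every sufficiently large $q$,
$$|N-(q-1)!|\leq\left(\frac79\right)^{q}q^{q/2}.$$
\end{Theorem}

The table compares Theorem~1 with the true error. The values of $N$ are those
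of \cite{KP}, except that the entry for $q=8$ is corrected according to
\cite[Example 2.2]{KK}.\bigskip

\begin{center}
\begin{tabular}{|r|r|r|r|r|r|r|r|}\hline
$q$&3&4&5&7&8&9&11\\ \hline
$N$&0&12&20&630&5376&42120&3634950\\ \hline
$|N-(q-1)!|$&2&6&4&90&336&1800&6150\\ \hline
$\lfloor\theta^{q-1}q^{q/2}\rfloor$&3&8&23&250&911&3535&62467\\ \hline
$\lfloor q^{q/2}\rfloor$&5&16&55&907&4096&19683&534145\\ \hline
\end{tabular}
\end{center}\bigskip

\noindent\textbf{Proof of Theorem 1.} We write the error as a permanent and
derive a recurrence inequality for the mean squares of its minors. Such mean
squares were used, in a different way, in \cite{CLL} and \cite{R}.

The coefficient of $x^{q-2}$ in $f_\sigma$ is $-\sum_c c\sigma(c)$. Put
$\chi(x)=e^{2\pi i\TR(x)/p}$ and let $U$ be the symmetric unitary matrix with
entries $U_{ac}=\chi(ac)/\sqrt q$, where $a,c\in\mathbb F_q$. For $a\neq0$,
the map $a\sigma$ runs over all permutations as $\sigma$ does. Hence, as in
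\cite{D,KK},
\begin{equation}\label{per}
N=\frac1q\sum_{a}\sum_\sigma\chi\Big(a\sum_c c\sigma(c)\Big)
=(q-1)!+\frac{q-1}{q}\,q^{q/2}\per U.
\end{equation}

Let $\mathcal H$ be the complex Hilbert space with an orthonormal basis $e_T$
indexed by the subsets $T$ of $\mathbb F_q$, and let $\mathcal H_t$ be the
span of the $e_T$ with $|T|=t$. We abbreviate $T\cup\{c\}$ to $T\cup c$.
Define operators on $\mathcal H$ by
$$A_ce_T=\begin{cases}e_{T\cup c}&\text{if }c\notin T,\\
0&\text{if }c\in T,\end{cases}\qquad
P_c=A_cA_c^*,\qquad B_a=\sum_cU_{ac}A_c.$$
Then $P_c$ projects onto the span of the $e_T$ with $c\in T$, and
$A_c^*A_c=1-P_c$. For $c\neq c'$, the operator $A_c$ commutes with $A_{c'}$
and with $A_{c'}^*$. In particular the $B_a$ commute with each other. Since
$U$ is unitary and $|U_{ac}|^2=1/q$, we have on $\mathcal H_t$
\begin{equation}\label{sum}
\sum_aB_a^*B_a=\sum_c(1-P_c)=q-t
\end{equation}
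and
\begin{equation}\label{comm}
B_a^*B_a-B_aB_a^*=\frac1q\sum_c(1-2P_c)=1-\frac{2t}q.
\end{equation}
Up to phases, (\ref{comm}) is the classical relation between the raising and
lowering operators of the lattice of subsets (see \cite{P}).

For $S\subseteq\mathbb F_q$ and $0\leq t\leq q$, set
$$\psi_S=\Big(\prod_{a\in S}B_a\Big)e_\emptyset
=\sum_{|T|=|S|}\per U[S,T]\,e_T,\qquad Z_t=\sum_{|S|=t}\|\psi_S\|^2,$$
where $U[S,T]$ is the submatrix with rows $S$ and columns $T$. Thus $Z_0=1$,
$Z_q=|\per U|^2$ and
\begin{equation}\label{next}
\sum_{|S|=t}\sum_{a\notin S}\|B_a\psi_S\|^2=(t+1)Z_{t+1}.
\end{equation}
By (\ref{sum}), this implies
\begin{equation}\label{easy}
(t+1)Z_{t+1}\leq(q-t)Z_t,\qquad Z_t\leq\binom qt.
\end{equation}

The saving comes from the terms with $a\in S$, which were discarded in
(\ref{easy}). We may assume that $\per U\neq0$. Then no $\psi_S$ vanishes,
and we put $m_t=Z_t/\binom qt$ and $r_t=m_{t+1}/m_t$. For $a\in S$ we have
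$$\langle B_a^*\psi_S,\psi_{S\setminus\{a\}}\rangle=\|\psi_S\|^2.$$
By the Cauchy--Schwarz inequality, the mean of $\|B_a^*\psi_S\|^2$ over the
pairs $(S,a)$ with $|S|=t$ and $a\in S$ is at least
$m_t^2/m_{t-1}=r_{t-1}m_t$. So (\ref{sum}), (\ref{comm}) and (\ref{next})
give
$$(q-t)r_t+t\left(r_{t-1}+1-\frac{2t}q\right)\leq q-t
\qquad(0\leq t\leq q),$$
where a term with coefficient $0$ is omitted. If we write
$$R(\tau)=\tau^2+(1-\tau)^2,$$
then the weighted inequality of the means yields
$$r_t^{1-t/q}\,r_{t-1}^{t/q}\leq\left(1-\frac tq\right)r_t+\frac tq\,r_{t-1}
\leq R\left(\frac tq\right).$$
We multiply over $0\leq t\leq q$. Each of $r_0,\ldots,r_{q-1}$ receives the
exponent $1+1/q$, so
\begin{equation}\label{prod}
Z_q^{1+1/q}\leq\prod_{t=1}^{q-1}R\left(\frac tq\right).
\end{equation}

The function $\log R$ is convex on $[0,1]$, its second derivative being
$8\tau(1-\tau)/R^2$. It therefore lies above its tangents $-2\tau$ and
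$-2(1-\tau)$. Moreover
$$\int_0^1\log R(\tau)\,d\tau=\frac\pi2-2=2\log\theta.$$
It follows that
$$\sum_{t=1}^{q-1}\log R\left(\frac tq\right)
\leq q\int_{1/(2q)}^{1-1/(2q)}\log R(\tau)\,d\tau
\leq2q\log\theta+\frac1{2q}.$$
Since $q^2/(q+1)>q-1$, we deduce from (\ref{prod}) that
\begin{equation}\label{had}
|\per U|\leq e^{1/(4q)}\theta^{q-1}.
\end{equation}
As $(1-1/q)e^{1/(4q)}<1$, the theorem follows from
(\ref{per}).\hfill$_\blacksquare$\bigskip

\noindent\textbf{Proof of Theorem 2 for odd $q$.} We shall show that the
Cauchy--Schwarz step above loses a definite amount. This requires two more
relations, which use the special form of $U$.

For $|S|=t$, let $w(S)=(B_a\psi_S)_a\in\mathcal H_{t+1}^{\,q}$, and let
$v(S)$ be obtained from $w(S)$ by replacing the components with $a\in S$ by
$0$. Let $E=U\operatorname{diag}(P_c)U^*$. This is an orthogonal projection
of $\mathcal H^q$, with entries
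$$E_{ab}=\sum_cU_{ac}\overline{U_{bc}}\,P_c.$$
Since $U^*w(S)=(A_c\psi_S)_c$, we have $Ew(S)=w(S)$.

The coefficient of $e_T$ in $(U^*v(S))_c$ is
$\sum_{b\notin S}\overline{U_{bc}}\per U[S\cup b,T]$. As $U$ is symmetric,
this is also the coefficient of $e_S$ in $B_c^*\psi_T$. Using (\ref{comm})
and (\ref{next}), we get the first relation:
\begin{equation}\label{first}
\begin{split}
\sum_{|S|=t}\|v(S)-Ev(S)\|^2
&=\sum_{|T|=t+1}\sum_{c\notin T}\|B_c^*\psi_T\|^2\\
&=(t+2)Z_{t+2}-(q-t-1)\left(1-\frac{2t+2}q\right)Z_{t+1}.
\end{split}
\end{equation}

Next put $x(S)=Ev(S)-\frac{t+1}q\,v(S)$. On $\mathcal H_{t+1}$ we have
$E_{aa}=(t+1)/q$, so
$$x_a(S)=\sum_{b\notin S,\ b\neq a}E_{ab}B_b\psi_S.$$
Also $E_{ab}B_a-B_aE_{ab}=\sum_cU_{ac}^2\overline{U_{bc}}A_c$ and
$U_{ac}^2=U_{2a,c}/\sqrt q$. Hence, for $a\notin S$,
$$x_a(S\cup a)-B_ax_a(S)=\frac1{\sqrt q}\sum_cU_{2a,c}A_c(U^*v(S))_c
-\frac1qB_a^2\psi_S.$$
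Since $q$ is odd, the matrix $(U_{2a,c})$ is unitary. So the squared norms of
the first term on the right, summed over $a$, give at most
$\|v(S)\|^2/q\leq\|\psi_S\|^2$. For the second term the sum is also at most
$\|\psi_S\|^2$, by (\ref{sum}) and $\|B_a\|\leq\sqrt q$. This proves the
second relation:
\begin{equation}\label{second}
\sum_{a\notin S}\|x_a(S\cup a)-B_ax_a(S)\|^2\leq4\|\psi_S\|^2.
\end{equation}

Our gain over $R$ will be the step function $\gamma$ which equals $\gamma_j$
on $[\frac j{40},\frac{j+1}{40})$ for $8\leq j\leq35$ and vanishes elsewhere,
where the $\gamma_j$ are as follows.\medskip

\begin{center}\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|r|*{14}{r|}}\hline
$j$&8&9&10&11&12&13&14&15&16&17&18&19&20&21\\ \hline
$1000\gamma_j$&9&12&17&21&27&33&40&47&55&63&71&79&86&93\\ \hline\hline
$j$&22&23&24&25&26&27&28&29&30&31&32&33&34&35\\ \hline
$1000\gamma_j$&98&102&104&97&88&78&68&58&48&39&30&22&15&10\\ \hline
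\end{tabular}
\end{center}\medskip

If $R_j=\max\{R(\frac j{40}),R(\frac{j+1}{40})\}$, then
$\sum_j\log(1-\gamma_j/R_j)<-2.94$. Therefore
$$\int_0^1\log(R-\gamma)<\frac\pi2-2-\frac{2.94}{40}<2\log\frac79.$$
Fix a continuous function $\rho>R-\gamma$ on $[0,1]$ with
$\int_0^1\log\rho<2\log(7/9)$. For a small fixed $\delta>0$, let $\hat\xi$ be
the point of $[\delta,1-\delta]$ nearest to $\xi$, and put
$$\zeta(\xi)=\frac{\hat\xi}{(1-\hat\xi)\rho(\xi)},\qquad
W_t=\prod_{0\leq k<t}\zeta\left(\frac kq\right).$$
Choose $t_0$ so that $W_{t_0}Z_{t_0}$ is maximal. We claim that
\begin{equation}\label{claim}
t_0<\delta q\quad\text{for all sufficiently large odd }q.
\end{equation}
This is enough. Indeed $\zeta\leq1$ on $[0,\delta]$, so (\ref{easy}) and
(\ref{claim}) give $W_qZ_q\leq\binom q{\lfloor\delta q\rfloor}$, while
$q^{-1}\log W_q\to\int_0^1\log\zeta=-\int_0^1\log\rho$. If $\delta$ is small
enough, we obtain $Z_q\leq(7/9)^{2q}$ for large $q$, and (\ref{per}) applies.

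Suppose that (\ref{claim}) fails, so that $t_0/q\to\tau\geq\delta$ along a
sequence of odd $q$. Put $z=\zeta(\tau)$. Comparing $t_0$ with $t_0-1$ and
using (\ref{easy}), we find $\tau\leq(1-\tau)z$, so $\tau<1$. We introduce
the constants
\begin{gather*}
s=1-\tau,\qquad\kappa=1-2\tau,\qquad r=\frac\tau{sz},\qquad u=R(\tau)-r,\\
D=(1+\tau)r-s=2\tau^3-(1+\tau)u.
\end{gather*}
Since $\tau\geq\hat\tau$, we have $r\geq\rho(\tau)$, and thus
\begin{equation}\label{small}
u<\gamma(\tau).
\end{equation}

The sums $\mu_L=\sum_{|t-t_0|\leq L}W_tZ_t$ increase with $L$ and satisfy
$\mu_L\leq(2L+1)\mu_0$. By the pigeonhole principle we can choose
$3\leq L\leq\sqrt q$ with $\mu_{L+3}/\mu_{L-3}\to1$. Let
$\mathcal I=[t_0-L,t_0+L]$. The values of $t$ within distance $2$ of an end
of $\mathcal I$ have $W_tZ_t=o(\mu_L)$, and $W_{t+1}/W_t\to z$ uniformly for
$|t-t_0|\leq L+3$. Consequently
\begin{equation}\label{shift}
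\sum_{t\in\mathcal I}W_tZ_{t+h}=(z^{-h}+o(1))\mu_L\qquad(h=0,1,2).
\end{equation}

For families $y=(y_a(S))$ of vectors of $\mathcal H$ we now use the inner
product
\begin{equation}\label{inner}
\langle y,y'\rangle=\frac1{sq\mu_L}\sum_{|S|\in\mathcal I}W_{|S|}
\sum_a\langle y_a(S),y'_a(S)\rangle,
\end{equation}
and we write $\approx$ for equality up to $o(1)$. By (\ref{sum}),
(\ref{next}), (\ref{first}) and (\ref{shift}),
$$\|w\|^2\approx1,\qquad\|v\|^2=\langle v,w\rangle\approx r,\qquad
\|v-Ev\|^2=\langle v-Ev,v\rangle\approx\frac{r-\kappa}z.$$
Furthermore $\langle v-Ev,w\rangle=0$. The family $y=x-srw$ differs from
$s(v-rw)-(v-Ev)$ by $o(1)$ in norm. Using $sr=\tau/z$, we find
\begin{equation}\label{y}
\langle y,w\rangle\approx0,\qquad\langle y,v\rangle\approx-\frac Dz,\qquad
\|y\|^2\approx\frac{\tau s(1-r)-\kappa(r-\kappa)}z=\frac{\tau D+u}z.
\end{equation}

Define families $Q$ and $Y$ by $Q_a(S)=\psi_S$ and $Y_a(S)=y_a(S)$ if
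$a\notin S$, and by $0$ if $a\in S$. Let $B$ act on a family by applying
$B_a$ to the components with index $a$. The components of $w$, $v$, $y$ with
$a\notin S$ form the families $BQ$, $BQ$, $Y$. Write the remaining pairs in
(\ref{inner}) as $(S\cup a,a)$ with $a\notin S$, and index them by $(S,a)$.
This multiplies the weights by $z+o(1)$. It also shifts $\mathcal I$ by one,
which costs $o(1)$ because $\|w(S)\|^2$ and $\|y(S)\|^2$ are
$O(q\|\psi_S\|^2)$. The remaining components of $w$, $v$, $y$ then become
$B^2Q$, $0$, $BY$, the last one up to $o(1)$ in norm by (\ref{second}). So
the preceding formulas give
\begin{gather}
\|Q\|^2\approx1,\qquad\|BQ\|^2\approx r,\qquad
\|B^2Q\|^2\approx\frac{1-r}z,\label{Q}\\
\langle Y,BQ\rangle\approx-\frac Dz,\qquad
\langle BY,B^2Q\rangle\approx\frac D{z^2},\qquad
\|Y\|^2+z\|BY\|^2\approx\frac{\tau D+u}z.\label{Y}
\end{gather}

By (\ref{comm}), $B^*B-BB^*=\kappa+o(1)$ on all these families. For
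$Q'=B^*BQ-rQ$ we therefore have $\langle Q',Q\rangle\approx0$ and
\begin{gather*}
\|Q'\|^2\approx\frac{1-r}z-\kappa r-r^2=\frac{ru}\tau,\qquad
\|B^*Y\|^2\approx\|BY\|^2-\kappa\|Y\|^2,\\
\langle B^*Y,Q\rangle\approx-\frac Dz,\qquad
\langle B^*Y,Q'\rangle\approx\frac Dz\left(\frac1z+\kappa+r\right)
=\frac{D(s-u)}{z\tau}.
\end{gather*}
Thus $u\geq0$. In fact $u>0$, because $\|B^*Y\|$ is bounded and
$D(s-u)\neq0$ when $u=0$. Bessel's inequality for $B^*Y$ with respect to $Q$
and $Q'$ now gives
\begin{equation}\label{bessel}
\frac{D^2}{z^2}\left(1+\frac{(s-u)^2}{\tau ru}\right)
\leq\|BY\|^2-\kappa\|Y\|^2+o(1).
\end{equation}

If $1+z\kappa\geq0$, we eliminate $\|BY\|^2$ from (\ref{bessel}) by
(\ref{Y}). We then use $\|Y\|^2\geq D^2/(z^2r)+o(1)$, which follows from
(\ref{Q}), (\ref{Y}) and the Cauchy--Schwarz inequality. The result is
\begin{equation}\label{one}
\tau D+u\geq D^2\left(1+\frac{(s-u)^2}{\tau ru}+\frac{1/z+\kappa}r\right)
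=D^2\,\frac{s(s-u)}{\tau ru}.
\end{equation}
If $1+z\kappa<0$, which forces $\tau>1/2$, we eliminate $\|Y\|^2$ instead and
use $\|BY\|^2\geq D^2/(z^3(1-r))+o(1)$. This time we get
\begin{equation}\label{two}
-\kappa z(\tau D+u)\geq
D^2\left(1+\frac{(s-u)^2}{\tau ru}-\frac{1/z+\kappa}{1-r}\right)
=D^2\,\frac{2s^3+(3\tau-2)u}{r(1-r)u}.
\end{equation}

It remains to see that both cases contradict (\ref{small}). As
$0<u<\gamma(\tau)$, the point $(\tau,u)$ lies in one of the rectangles
$$\frac j{40}\leq\tau\leq\frac{j+1}{40},\qquad0<u\leq\gamma_j
\qquad(8\leq j\leq35).$$
We regard $s$, $r$ and $D$ as functions of $(\tau,u)$. On each rectangle
$D>0$ and $u<\min\{\tau,s,2s^2,1/8\}$. In particular $2s^3+(3\tau-2)u>0$ when
$\tau\geq1/2$. Put
$$F=\frac{\tau u(\tau D+u)}{D^2},\qquad G_1=\frac{R(\tau)-u}{s(s-u)},\qquad
G_2=\frac{(2\tau-1)(2\tau+u/s)}{2s^3+(3\tau-2)u}.$$
Let $G=G_1$ for $\tau\leq1/2$ and $G=\max\{G_1,G_2\}$ for $\tau>1/2$.
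Inequality (\ref{one}) says that $FG_1\geq1$, and (\ref{two}) says that
$FG_2\geq1$. In either case $FG\geq1$.

On each rectangle $F/u$, $uG_1$ and (for $\tau>1/2$) $uG_2$ increase with
$u$. Since $D/\tau^2$ increases with $\tau$, the function
$F=u(\tau^2/D)+u^2\tau^{-3}(\tau^2/D)^2$ decreases with $\tau$. The function
$G_1$ increases with $\tau$, because its logarithmic derivative is
$-2\kappa/r+1/s+1/(s-u)$ and $s\kappa=R(\tau)-\tau<r$. So does $G_2$ for
$\tau>1/2$, because its numerator increases and its denominator has
derivative $3u-6s^2<0$. Hence
$$F(\tau,u)G(\tau,u)\leq F\left(\frac j{40},\gamma_j\right)
G\left(\frac{j+1}{40},\gamma_j\right).$$
Substituting the values in the table shows that each of the $28$ rational
numbers on the right is less than $1$. This contradiction proves
(\ref{claim}).\hfill$_\blacksquare$\bigskip

\noindent\textbf{Proof of Theorem 2 for even $q$.} Here (\ref{second}) is not
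available, and we use the tensor structure of $U$ instead. Let $q=2^n$ with
$n\geq6$, and let $K_n$ be the matrix with entries $2^{-n/2}(-1)^{a\cdot b}$,
where $a,b\in\mathbb F_2^n$. Then $K_n^2=I$. Taking dual bases for the trace
form, we see that $U$ differs from $K_n=K_3\otimes K_{n-6}\otimes K_3$ only
in the order of its rows and columns.

We give real polynomials the inner product for which the normalized monomials
$x^\alpha/\sqrt{\alpha!}$ are orthonormal. It is invariant under orthogonal
changes of variables (see \cite[Section 3]{AA}). For a matrix $V$, write
$\Pi_V=\prod_a(Vx)_a$. Then
$$\per U=\langle\Pi_I,\Pi_{K_n}\rangle=\langle\Pi_V,\Pi_{V'}\rangle,\qquad
V=I\otimes I\otimes K_3,\quad V'=K_3\otimes K_{n-6}\otimes I.$$

Let $\Omega=\{001,010,100,110\}\subset\mathbb F_2^3$. Arrange the
coefficients of $\Pi_{K_3}$ in a matrix $M$, with rows indexed by the
normalized monomials in the variables $x_a$, $a\in\Omega$, and columns by
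those in the other four variables. Let $\Lambda$ be the trace of
$(MM^{\mathsf T})^2$.

Divide the $q$ variables $x_{(a_1,a_2,a_3)}$ into four classes $X_{jk}$, with
$j,k\in\{0,1\}$, where $j$ records whether $a_1\in\Omega$ and $k$ whether
$a_3\in\Omega$. Then $\Pi_V=g_0g_1$ and $\Pi_{V'}=h_0h_1$, where $g_j$
involves only $X_{j0}$ and $X_{j1}$, and $h_k$ involves only $X_{0k}$ and
$X_{1k}$. Each $g_j$ is a product of $q/16$ copies of $\Pi_{K_3}$ in disjoint
sets of variables, each set being divided between the two classes according
to $\Omega$. The same holds for $h_k$ after the substitution
$I\otimes K_{n-6}\otimes I$, which acts orthogonally within each class. So
the coefficient matrices of $g_0,g_1,h_0,h_1$ all have the same nonzero
singular values as $M^{\otimes q/16}$. In terms of these matrices,
$$\langle g_0g_1,h_0h_1\rangle=\sum_{\alpha_{00},\ldots,\alpha_{11}}
g_0(\alpha_{00},\alpha_{01})\,h_1(\alpha_{01},\alpha_{11})\,
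g_1(\alpha_{10},\alpha_{11})\,h_0(\alpha_{00},\alpha_{10}),$$
which is the trace of a product of four matrices. H\"older's inequality for
the Schatten $4$-norms gives
\begin{equation}\label{holder}
|\per U|\leq\Lambda^{q/16}.
\end{equation}

To compute $\Lambda$, let $\Phi=\Pi_{K_3}(x)\Pi_{K_3}(x')$, and let $\Phi'$
be obtained from $\Phi$ by exchanging $x_a$ and $x'_a$ for all
$a\notin\Omega$. Then $\Lambda=\langle\Phi,\Phi'\rangle$. As in the two-photon
identity of Hong, Ou and Mandel \cite{HOM}, we pass to sums and differences:
$$\xi=\frac{K_3(x+x')}{\sqrt2},\qquad\eta=\frac{K_3(x-x')}{\sqrt2},\qquad
\Phi=2^{-8}\prod_a(\xi_a^2-\eta_a^2).$$
The exchange fixes $\xi$ and replaces $\eta$ by $K_3\Delta K_3\eta$, where
$\Delta$ is diagonal with entries $1$ on $\Omega$ and $-1$ elsewhere. If the
indices are grouped by their last digit, then
$$K_3\Delta K_3=\begin{pmatrix}0&C\\C&0\end{pmatrix},\qquad C=I-\tfrac12J,$$
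where $J$ is the $4\times4$ matrix of ones. For $S,T\subseteq\{1,2,3,4\}$,
let $\lambda(S,T)$ be the coefficient of $\prod_{b\in T}x_b^2$ in
$\prod_{a\in S}(Cx)_a^2$. It vanishes unless $|S|=|T|$, and
$\lambda(S,T)=\lambda(T,S)$ because $C$ is symmetric. Expanding $\Phi$ and
$\Phi'$ in monomials in $\xi$, we obtain
$$\Lambda=2^{-8}\sum_{|S|=|T|}\lambda(S,T)^2.$$

For $|S|=0$ we have $\lambda=1$, and for $|S|=1$ we have $\lambda=1/4$. Since
$$4(Cx)_1(Cx)_2=(x_3+x_4)^2-(x_1-x_2)^2,$$
each $S$ with $|S|=2$ gives $\lambda=3/8$ twice and $\lambda=-1/8$ four
times. For $|S|=3$ we set the variable outside $T$ equal to $0$. Up to
changes of sign, the product of the three linear forms is then
$$\frac18\Big(-\sum_{b\in T}x_b^3+\sum_{b,c\in T,\ b\neq c}x_b^2x_c
-2\prod_{b\in T}x_b\Big),$$
so $\lambda=(6+4)/64=5/32$. Finally
$$16\prod_a(Cx)_a=-\sum_bx_b^4+2\sum_{b<c}x_b^2x_c^2+8x_1x_2x_3x_4,$$
so $\lambda=(24+64)/256=11/32$ for $|S|=4$. Altogether
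$$\Lambda=2^{-8}\left(1+1+\frac{33}{16}+\frac{25}{64}+\frac{121}{1024}\right)
=\frac{4681}{2^{18}}<0.0179<\left(\frac79\right)^{16}.$$
By (\ref{per}) and (\ref{holder}), the theorem holds for all even
$q\geq64$.\hfill$_\blacksquare$\bigskip

\noindent\textbf{Conclusion.} We do not expect $7/9$ to be optimal. By
Schur's orthogonality relations, the mean of $|\per V|^2$ over all unitary
matrices $V$ of order $q$ is $\binom{2q-1}q^{-1}$. This suggests that the
right bound is $(1/2+o(1))^qq^{q/2}$. We have not proved this, nor any lower
bound of comparable size.

The proof of (\ref{had}) used only that $U$ is unitary with entries of equal
modulus. It therefore shows that every real or complex Hadamard matrix $H$ of
order $n$ satisfies $|\per H|\leq e^{1/(4n)}\theta^{n-1}n^{n/2}$.

Both theorems also hold for the number of permutation polynomials in which
the coefficient of $x^k$ vanishes, provided that $1\leq k\leq q-2$ and
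$\gcd(k,q-1)=1$. That coefficient is $-\sum_cc^{q-1-k}\sigma(c)$, and
$c\mapsto c^{q-1-k}$ permutes $\mathbb F_q$, so this number equals $N$.

\end{document}
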